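# A SHORT PROOF OF THE BROWNIAN LIMIT OF THE TRANSFORMED $T_p$-PROCESS

Claude

*Autonomous unpublished manuscript*

Delgado, Hidalgo and Velasco (2005) stated that the cusum of recursive residuals of a rescaled periodogram, with estimated parameters, converges to Brownian motion. This article gives a short proof based on two exact orthogonality relations and summation by parts. The statement as printed is false, because its assumptions do not control the frequencies $0$ and $\pi$. We add three endpoint conditions and show by counterexamples that none can be deleted. They follow from the original assumptions for ARMA, ARFIMA, fractional noise and Bloomfield models, so for these models the theorem is proved exactly as stated.

**1. Introduction and statement of the problem.** Consider a linear process

$$X(t)=\mu+\sum_{k\ge0}a(k)\varepsilon(t-k),\qquad a(0)=1,\qquad \sum_k a(k)^2<\infty,$$

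whose innovations are uncorrelated, with mean zero and variance $\sigma^2$. Write $h(\lambda)=|\sum_k a(k)e^{ik\lambda}|^2$. A model is a family $\{h_\theta\}$, indexed by a compact set $\Theta\subset\mathbb R^p$, with $\int_0^\pi\log h_\theta=0$. The hypothesis $H_0$ says that $h=h_{\theta_0}$ for an interior point $\theta_0$.

For a sample of size $T$, put $n=[T/2]$, $N=n-p-1$ and $\lambda_j=2\pi j/T$. We abbreviate $g(\lambda_j)$ to $g_j$, and a bar denotes the average over $1\le j\le n$. The rescaled periodograms are

$$Y_j=\frac1T\Big|\sum_{t=1}^T\varepsilon(t)e^{it\lambda_j}\Big|^2,\qquad Z_{\theta,j}=\frac1{Th_{\theta,j}}\Big|\sum_{t=1}^TX(t)e^{it\lambda_j}\Big|^2 .$$

The Whittle estimator $\theta_T$ minimizes $\bar Z_\theta$. Bartlett's $T_p$-process is

$$\alpha_{\theta,T}(\lambda)=n^{1/2}\Big\{(n\bar Z_\theta)^{-1}\sum_{j\le n\lambda/\pi}Z_{\theta,j}-\lambda/\pi\Big\}.$$

Let $\phi_\theta=\partial\log h_\theta/\partial\theta$ and $\gamma_\theta=(1,\phi_\theta')'$. For $j\le N$ and $j<k\le n$, define

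$$A_\theta(j)=\frac1n\sum_{k>j}\gamma_{\theta,k}\gamma_{\theta,k}',\qquad w_{\theta,jk}=\frac1n\gamma_{\theta,j}'A_\theta(j)^{-1}\gamma_{\theta,k}.$$

For $x\in\mathbb R^n$, the least squares prediction of $x_j$ from the later coordinates, and its error, are

$$\Pi_{\theta,j}x=\sum_{k>j}w_{\theta,jk}x_k,\qquad e_{\theta,j}(x)=x_j-\Pi_{\theta,j}x .$$

The processes of interest are

$$\beta_T^0(\lambda)=\frac1{n^{1/2}\bar Y}\sum_{j\le N\lambda/\pi}e_{\theta_0,j}(Y),\qquad \beta_{\theta,T}(\lambda)=\frac1{n^{1/2}\bar Z_\theta}\sum_{j\le N\lambda/\pi}e_{\theta,j}(Z_\theta).$$

Let $B_\pi(\lambda)=B(\lambda/\pi)$, where $B$ is standard Brownian motion. The main result of Delgado, Hidalgo and Velasco [3], their Theorems 3 and 4, asserts that under $H_0$ and assumptions A1–A6 below,

$$\beta_T^0\Rightarrow B_\pi\ \text{ in }D[0,\pi],\qquad \sup_{0\le\lambda\le\pi}|\beta_{\theta_T,T}(\lambda)-\beta_T^0(\lambda)|=o_p(1).\tag{1}$$

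Their proof uses twelve lemmas, two of them imported from work on Fourier transforms of long memory series. The proof below uses three lemmas and rests on three observations.

1. The weight vectors of the recursive residuals are orthogonal. One moment inequality then gives the covariance and the tightness of $\beta^0_T$, up to and including $\pi$. No limiting transformation is needed.
2. The Fourier kernels are orthonormal. Replacing $Z_{\theta_0}$ by $Y$ therefore needs only an estimate at each single frequency, and no covariances between frequencies.
3. The residuals annihilate the first-order effect of estimating $\theta_0$. Summation by parts bounds what is left.

Several ingredients are borrowed. Orthogonality of recursive residuals is in Brown, Durbin and Evans [2], and Sen [11] proved invariance principles for them in regression. The martingale transformation is due to Khmaladze [6]. Khmaladze and Koul [7] impose tail conditions on it that are akin to B2 and B3 below. The martingale treatment of periodogram sums follows Robinson [9].

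The closest work on the second observation is Giraitis and Koul [4]. They use the variance bound of our Lemma 1(a), and prove an analogue of Lemma 1(c), for i.i.d. innovations. Their approximation of $Z_{\theta_0}$ by $Y$ still relies on covariances between frequencies and on a differentiable transfer function. We avoid both, the latter by a classical identity for conjugate functions. We know of no earlier simplification or correction of (1).

Section 2 states the theorems. Section 3 treats the standard models and gives the counterexamples, and Section 4 has some remarks. The lemmas are in Section 5 and the proofs in Section 6.

**2. Convergence of the transformed $T_p$-process.** Throughout, $K$ is a finite constant and $L(\lambda)=\log(2\pi/\lambda)$. The assumptions of [3] are the following. We write $L(\lambda)$ for their $|\log\lambda|$, which vanishes at $\lambda=1$; this only weakens the assumptions.

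A1. For $r\le4$, $\mathbb E(\varepsilon(t)^r\mid\varepsilon(s),s<t)$ is a finite constant $\mu_r$, with $\mu_1=0$ and $\mu_2=\sigma^2$.

A2. $h$ is positive and $C^1$ on $(0,\pi]$, and $|\partial_\lambda\log h|\le K/\lambda$.

A3. (a) $\phi_{\theta_0}$ is $C^1$ on $(0,\pi]$, and (b) $|\partial_\lambda\phi_{\theta_0}|\le K/\lambda$. For some $\delta\in(0,1)$ and all $\theta$ near $\theta_0$, (c) $|\phi_\theta|\le KL$, and (d)

$$|h_{\theta_0}/h_\theta-1+\phi_{\theta_0}'(\theta-\theta_0)|\le K|\theta-\theta_0|^2\lambda^{-\delta}L^2 .$$

(e) The matrix $\Sigma=\pi^{-1}\int_0^\pi\phi_{\theta_0}\phi_{\theta_0}'$ is positive definite.

A4. With $S_T=n^{-1}\sum_j\phi_{\theta_0,j}\phi_{\theta_0,j}'$,

$$n^{1/2}(\theta_T-\theta_0)=S_T^{-1}\int_0^\pi\phi_{\theta_0}\,d\alpha_{\theta_0,T}+o_p(1).$$

A5. $A_{\theta_0}(N)$ is nonsingular for all large $T$.

A6. The derivative $\dot\phi_\theta=\partial\phi_\theta/\partial\theta'$ satisfies A3(a)–(c), and for $\theta$ near $\theta_0$,

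$$|\phi_\theta-\phi_{\theta_0}-\dot\phi_{\theta_0}(\theta-\theta_0)|\le K|\theta-\theta_0|^2L .$$

The endpoint conditions involve the leverage and the variation of the prediction weights. Put

$$q_j=\sum_{k>j}w_{\theta_0,jk}^2,\qquad V_j(g)=|g_n|+\sum_{j<k<n}|g_{k+1}-g_k|,\qquad \rho_{\theta,j}=V_j(w_{\theta,j\cdot}),$$

with $\rho_{\theta,j}=\infty$ if $A_\theta(j)$ is singular.

B1. $\mathbb E\bar Z_{\theta_0}=\sigma^2+o(1/(T^{1/2}\log T))$.

B2. $\sum_{j\le N}q_j=o(T)$.

B3. For some $\tau_0<1$, $v_T:=\max_{\tau_0n<j\le N}(n-j)\rho_{\theta_T,j}=O_p(1)$.

THEOREM 1. *Assume* A1, A3 *and* A5. *Then $\beta_T^0\Rightarrow B_\pi$ in $D[0,\lambda_0]$ for every $\lambda_0<\pi$. The convergence holds in $D[0,\pi]$ if and only if* B2 *holds.*

THEOREM 2. *Assume $H_0$,* A1–A6 *and* B1. *Then, for every $\lambda_0<\pi$,*

$$\sup_{0\le\lambda\le\lambda_0}|\beta_{\theta_T,T}(\lambda)-\beta_T^0(\lambda)|=o_p(1).$$

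*If* B2 *and* B3 *also hold, one may take $\lambda_0=\pi$. Then* (1) *holds, and $\beta_{\theta_T,T}\Rightarrow B_\pi$ in $D[0,\pi]$.*

Conditions B1–B3 are weaker than two estimates that the proof in [3] takes for granted. The first is $\mathbb EZ_{\theta_0,j}=\sigma^2+O(j^{-1}\log(j+1))$, used in its Lemma 4. This implies B1, but does not follow from A2.

The second is $\|A_\theta(j)^{-1}\|\le K(1-j/n)^{-1}$, used at $\theta_0$ and $\theta_T$ in its Lemmas 10 and 12. This would imply B2 and B3, but it fails for every model. Indeed, a unit vector $b$ orthogonal to $\gamma_{\theta_0}(\pi)$ has $b'A_{\theta_0}(j)b\le K(1-j/n)^3$ for $n/2\le j\le N$.

**3. The endpoint conditions: standard models and counterexamples.** In the usual models the added conditions are redundant.

PROPOSITION 1. *Assume $H_0$ and* A1–A6.

(a) *If $\lambda^{2d}h(\lambda)$ is bounded away from $0$ and $\infty$ for some $d\in(-3/4,1/2)$, then* B1 *holds.*

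(b) *If* B1 *holds and $\phi_\theta(\lambda)$ is real analytic in $(\theta,\lambda)$ near $(\theta_0,\pi)$, then* B2 *and* B3 *hold.*

Both parts apply to every model named in [3]: ARMA, ARFIMA with $|d|<1/2$, fractional noise and Bloomfield's exponential model. For these, (1) holds under $H_0$ and A1–A6 alone.

In general it does not. Take $p=1$, $\theta_0=0$, a small interval $\Theta$ around $0$, i.i.d. standard normal innovations, and

$$h_\theta(\lambda)=|1-e^{i\lambda}|^b\exp\int_0^\theta\phi_u(\lambda)\,du .$$

Write $x=\pi-\lambda$. Let $g$ be a smooth function on $[0,\pi]$ that vanishes on $[0,2]$ and has integral zero.

EXAMPLE 1. Take $b=0$ and $\phi_u=g$, with $g=e^{-1/x}$ near $\lambda=\pi$.

EXAMPLE 2. Take $b=0$, and let $\phi_u$ be $ge^{-u^2/x^2}$ minus its mean over $[0,\pi]$, with $g=x^2$ near $\lambda=\pi$.

EXAMPLE 3. Take $b=5/3$ and $\phi_u=g$, with $g=x^2$ near $\lambda=\pi$.

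PROPOSITION 2. *Each example satisfies $H_0$ and* A1–A6, *and yet $\sup_\lambda|\beta_{\theta_T,T}(\lambda)|\to\infty$ in probability along even $T$. Example 1 satisfies* B1 *and violates* B2. *Example 2 satisfies* B1 *and* B2. *Example 3 satisfies* B2 *and* B3.

So neither B1 nor B3 can be deleted from Theorem 2, while B2 is necessary for (1) by Theorem 1. In Examples 1 and 2 the data are Gaussian white noise, and the Kolmogorov–Smirnov test rejects a true model with probability tending to one along even $T$.

**4. Final remarks.** The proof of Theorem 2 uses A4 only to obtain $\theta_T-\theta_0=O_p(T^{-1/2})$, so it covers any estimator with that rate. We do not claim that B1 and B3 are the weakest possible conditions. The proofs of Theorems 1 and 2 do not depend on Section 3, and no result of [3] is used anywhere.

**5. Lemmas.** By scale invariance we take $\sigma=1$. For $x\in\mathbb R^n$, let

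$$\|x\|_j=\max_{j\le l<m\le n}\Big|\sum_{l<k\le m}x_k\Big|.$$

Products of vectors are coordinatewise. Summation by parts gives

$$\|gx\|_j\le V_j(g)\|x\|_j,\qquad\text{and hence}\qquad |\Pi_{\theta,j}x|\le\rho_{\theta,j}\|x\|_j.\tag{2}$$

Besides Billingsley's tightness criterion [1] and the elementary theory of Hardy spaces [10], Chapter 17, we use three standard results.

* *Burkholder's inequality* ([5], Theorem 2.10), combined with Minkowski's: martingale differences satisfy $\|\sum\xi_t\|_{L^4}^2\le K\sum\|\xi_t\|_{L^4}^2$.
* *The martingale central limit theorem* ([5], Corollary 3.1): if an array of martingale differences has $\sum_t\mathbb E\xi_t^4\to0$, and its conditional variances have sum tending to $s^2$ in probability, then $\sum_t\xi_t\to_d\mathcal N(0,s^2)$.
* *Móricz's maximal inequality* [8]: let $a\in\{1,2\}$ and $u_k\ge0$, and suppose that $\mathbb E|\sum_{l<k\le m}\xi_k|^{2a}\le(\sum_{l<k\le m}u_k)^a$ for all $0\le l<m\le r$. Then

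$$\mathbb E\max_{m\le r}\Big|\sum_{k\le m}\xi_k\Big|^{2a}\le C\Big(\sum_{k\le r}u_k\Big)^a,\tag{3}$$

where $C=K\log^2(2r)$ if $a=1$, and $C$ is an absolute constant if $a=2$.

Put $s_T^2=T^{-1}\sum_{t=1}^T\varepsilon(t)^2$ and $y_j=Y_j-s_T^2$.

LEMMA 1. *Assume* A1, *and let $c\in\mathbb R^n$.*

(a) *For a square summable complex array $Q$ of finite rank,*

$$\operatorname{Var}\sum_{s,t}Q_{st}\varepsilon(s)\varepsilon(t)\le K\sum_{s,t}|Q_{st}|^2 .$$

(b) *We have $\mathbb E(c'y)^4\le K\{\mathbb E(c'y)^2\}^2$ and*

$$\mathbb E(c'y)^2=|c|^2+c_n^2\,1_{\{T=2n\}}-\frac2T\Big(\sum_jc_j\Big)^2\le2|c|^2 .$$

(c) *If $|c|=O(1)$, $\max_j|c_j|\log T\to0$ and $\mathbb E(c'y)^2\to s^2$, then $c'y\to_d\mathcal N(0,s^2)$.*

PROOF. (a) By A1, the products $\varepsilon(s)\varepsilon(t)$, $s<t$, are orthonormal. The variables $\varepsilon(t)^2-1$ are mutually orthogonal, with bounded variance. Bound the two parts separately, and pass to infinite sums by Fatou's lemma.

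(b) We have $c'y=\sum_t\varepsilon(t)W_t$, where

$$W_t=\sum_{1\le s<t}b_{t-s}\varepsilon(s),\qquad b_k=\frac2T\sum_jc_j\cos(k\lambda_j).$$

Thus $\mathbb E(c'y)^2=\sum_{s<t}b_{t-s}^2=\frac T2\sum_{k=1}^{T-1}b_k^2$, because $b_k=b_{T-k}$. The discrete Parseval identity gives the stated formula. Since $\mathbb E(\varepsilon(t)W_t)^4=\mu_4\mathbb EW_t^4$, two applications of Burkholder's inequality give

$$\|c'y\|_{L^4}^2\le K\sum_t\|W_t\|_{L^4}^2\le K\sum_{s<t}b_{t-s}^2 .$$

(c) The same bounds give $\sum_t\mathbb E(\varepsilon(t)W_t)^4\le KT(\sum_{k=1}^{T-1}b_k^2)^2=O(1/T)$. The conditional variances sum to $\sum_tW_t^2=|C\varepsilon|^2$, where $C=(b_{t-s}1_{\{s<t\}})$ is a $T\times T$ Toeplitz matrix. This sum has mean $\|C\|_{HS}^2\to s^2$. By (a), its variance is at most $K\|C\|_{op}^2\|C\|_{HS}^2$. Finally,

$$\|C\|_{op}\le\sup_\omega\Big|\sum_{k=1}^{T-1}b_ke^{ik\omega}\Big|\le\frac{\max_j|c_j|}T\sup_\omega\sum_{j,\pm}\Big|\sum_{k=1}^{T-1}e^{ik(\omega\pm\lambda_j)}\Big|\le K\max_j|c_j|\log T\to0 .$$

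The martingale central limit theorem applies. □

By (b) and (3),

$$\mathbb E\|y\|_j\le K(n-j)^{1/2}.\tag{4}$$

Also $s_T^2=1+O_p(n^{-1/2})$, so $\|Y-1\|_0=O_p(n^{1/2})$. From now on we write $Z=Z_{\theta_0}$.

LEMMA 2. *Under $H_0$,* A1 *and* A2,

$$\mathbb E\|Z-Y\|_0\le K\kappa,\qquad\text{where }\kappa=n|\mathbb E\bar Z-1|+\log^2T .$$

PROOF. Integrals and norms refer to $d\omega/2\pi$ on $[-\pi,\pi]$. For $g=\sum_tg_te^{-it\omega}$, put $\varepsilon[g]=\sum_tg_t\varepsilon(t)$; this map is an isometry. Let $a(z)=\sum_k a(k)z^k$ and

$$D_j(\omega)=T^{-1/2}\sum_{t=1}^Te^{it(\lambda_j-\omega)} .$$

The $D_j$ are orthonormal, $Y_j=|\varepsilon[D_j]|^2$, and $Z_j=|\varepsilon[a(e^{i\omega})D_j]|^2/h_j$.

Let $P_j$ be the Poisson kernel at $z_j=(1-1/T)e^{i\lambda_j}$. Then

$$|D_j|^2\le KP_j\le\frac{KT}{1+T^2(|\omega|-\lambda_j)^2}.$$

By A2, the function $\ell_j=\log(h/h_j)$ satisfies $|\ell_j(\omega)|\le K|\log(|\omega|/\lambda_j)|$. The substitution $|\omega|=\lambda_jx$ gives

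$$\int(|\ell_j|+\ell_j^2)P_j\le K\int_0^\infty\frac{j(|\log x|+\log^2x)}{1+j^2(x-1)^2}\,dx\le K\frac{\log2j}j.\tag{5}$$

Therefore

$$m_j:=\mathbb EZ_j-1=\int(e^{\ell_j}-1)|D_j|^2\ge\int\ell_j|D_j|^2\ge-K\frac{\log 2j}j,$$

and it follows that $\sum_j|m_j|\le K\kappa$.

Next we control the phase of $a$. Since $a(0)=1$ and $\int\log h=0$, the function $a\in H^2$ is outer ([10], Theorem 17.17). As $\log h\in L^2$, we have $a=e^F$, where $F\in H^2$ has boundary values $\frac12\log h+i\psi$. Put $\psi_j=\operatorname{Im}F(z_j)$. The function $(F-\frac12\log h_j-i\psi_j)^2$ lies in $H^1$, so it is its own Poisson integral. Its value at $z_j$ is real and nonnegative. Taking real parts,

$$\int(\psi-\psi_j)^2P_j\le\frac14\int\ell_j^2P_j .$$

Define $r_j=(e^{\ell_j/2+i(\psi-\psi_j)}-1)D_j$, so that $Z_j=|\varepsilon[D_j]+\varepsilon[r_j]|^2$. For real $\ell$ and $\varphi$,

$$|e^{\ell/2+i\varphi}-1|^2\le2(e^{\ell/2}-1)^2+2\varphi^2\le2(e^\ell-1-\ell)+2\varphi^2 .$$

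With (5), this gives $\|r_j\|^2\le2m_j+K(\log2j)/j$. Hence $\sum_j\|r_j\|^2\le K\kappa$.

Put $\xi_j=2\operatorname{Re}(\varepsilon[r_j]\overline{\varepsilon[D_j]})$. Then

$$Z_j-Y_j=m_j+(|\varepsilon[r_j]|^2-\|r_j\|^2)+(\xi_j-\mathbb E\xi_j).$$

The absolute values of the first two terms, summed over $j$, have expectation at most $K\kappa$. Because the $D_j$ are orthonormal, the array $\sum_{l<j\le m}r_j\otimes\overline{D_j}$ has squared Hilbert–Schmidt norm $\sum_{l<j\le m}\|r_j\|^2$. Lemma 1(a) and (3) now give

$$\mathbb E\|\xi-\mathbb E\xi\|_0\le K\kappa^{1/2}\log T\le K\kappa.\qquad\square$$

Define $f_j\in\mathbb R^n$ by $f_j'x=e_{\theta_0,j}(x)$.

LEMMA 3. *Assume* A3 *and* A5.

(a) *The $f_j$ are orthogonal, $|f_j|^2=1+q_j$, and the coordinates of each $f_j$ sum to zero.*

(b) *Fix $\tau\in(0,1)$. For large $T$ and $j\le\tau n$,*

$$\|A_{\theta_0}(j)^{-1}\|\le K,\qquad |w_{\theta_0,jk}|\le KL_jL_k/n,\qquad q_j\le KL_j^2/n .$$

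PROOF. (a) The definition of the weights shows that $e_{\theta,j}$ annihilates every coordinate of $\gamma_\theta$, including the constant. Let $i<j$. On $\{j,\dots,n\}$, which contains the support of $f_j$, the vector $f_i$ is a linear combination of the coordinates of $\gamma_{\theta_0}$. So $f_j'f_i=0$. The formula for $|f_j|^2$ is immediate.

(b) We have $A_{\theta_0}(j)\ge A_{\theta_0}([\tau n])\to\pi^{-1}\int_{\tau\pi}^\pi\gamma_{\theta_0}\gamma_{\theta_0}'$. If the limit were singular, some $b'\gamma_{\theta_0}$ with $b\ne0$ would vanish on $[\tau\pi,\pi]$, contradicting A5. The other two bounds follow from A3(c) and $\sum_kL_k^2\le Kn$. □

**6. Proofs.**

PROOF OF THEOREM 1. Since $\bar Y\to_p1$ and $f_j'Y=f_j'y$, it suffices to study $U_{[N\lambda/\pi]}$, where

$$U_m=c_m'y,\qquad c_m=n^{-1/2}\sum_{j\le m}f_j .$$

Put $t_m=n^{-1}\sum_{j\le m}(1+q_j)$. By Lemma 3(a), $c_l'c_m=t_{l\wedge m}$. For $m\le\tau n$, Lemma 3(b) gives $t_m=m/n+O(1/n)$, and shows that the coordinates of $c_m$ are $O(n^{-1/2}\log n)$. Lemma 1(b) and (c), applied to linear combinations of the $c_m$, give the finite-dimensional distributions of $B_\pi$ on $[0,\pi)$.

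By Lemma 1(b), $\mathbb E(U_m-U_l)^4\le K(t_m-t_l)^2$. So (3) yields

$$\mathbb E\max_{l\le k\le m}(U_k-U_l)^4\le K(t_m-t_l)^2.\tag{6}$$

Now $t_m=m/n+o(1)$ uniformly for $m\le\tau n$, and under B2 uniformly for $m\le N$. Divide the relevant interval into $r$ equal parts. By (6), the probability that the oscillation on some part exceeds $\epsilon$ has upper limit at most $K/(r\epsilon^4)$. This proves tightness, with continuous limit points, and hence both convergence statements.

Conversely, suppose that $\beta_T^0\Rightarrow B_\pi$ in $D[0,\pi]$. Then $U_N\to_d\mathcal N(0,1)$. By Lemma 1(b), $\mathbb EU_N^2\ge t_N\ge N/n$, and the variables $U_N^2/\mathbb EU_N^2$ are uniformly integrable with mean one. If $\mathbb EU_N^2\to s^2\in[1,\infty]$ along a subsequence, these variables converge in law to $\chi_1^2/s^2$. This forces $s=1$. Thus $t_N\to1$, which is B2. □

PROOF OF THEOREM 2. Write $\Delta=\theta_T-\theta_0$, $\hat Z=Z_{\theta_T}$ and $\phi=\phi_{\theta_0}$. Lemma 2 and B1 give

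$$\|Z-Y\|_0=o_p(n^{1/2}/\log n),\qquad \|Z-1\|_0=O_p(n^{1/2}).\tag{7}$$

By A3 and A6, both $V_0(\phi)$ and $V_0(\dot\phi_{\theta_0})$ are $O(\log n)$.

*Step 1: the estimator.* Differentiating $\int_0^\pi\log h_\theta=0$ gives $\int_0^\pi\phi=0$. Hence $\sum_j\phi(\pi j/n)=O(\log n)$. By (2) and (7), the integral in A4 equals

$$\frac1{n^{1/2}\bar Z}\sum_j\phi(\pi j/n)Z_j=\frac1{n^{1/2}\bar Z}\sum_j\phi(\pi j/n)y_j+o_p(1).$$

Since $S_T\to\Sigma$, Lemma 1 gives

$$n^{1/2}\Delta\to_d\mathcal N(0,\Sigma^{-1}).\tag{8}$$

We may therefore work on the event $|\Delta|\le Cn^{-1/2}$, for an arbitrary fixed $C$. On this event A6 gives

$$\phi_{\theta_T}=\phi+\dot\phi_{\theta_0}\Delta+O(L/n).\tag{9}$$

In particular $|\gamma_{\theta_T}-\gamma_{\theta_0}|\le Kn^{-1/2}L$ and $V_0(\gamma_{\theta_T})\le K\log n$.

*Step 2: the dependent variable.* Fix $\nu\in(\delta,1)$. By A3(d), $\hat Z_j=Z_j(1-\phi_j'\Delta+\eta_j)$, with $|\eta_j|\le Kn^{-1}(n/j)^\nu$. Thus

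$$R:=\hat Z-Y+\phi_{\theta_T}'\Delta=(Z-Y)-(Z-1)\phi'\Delta+(\phi_{\theta_T}-\phi)'\Delta+Z\eta .$$

By (2), (7) and (9), the second and third terms have $\|\cdot\|_0$-norms $O_p(\log n)$ and $O(1)$. Since $Z\ge0$, the norm of the fourth is at most

$$Kn^{-1}\sum_j(n/j)^\nu Z_j\le K(1+n^{\nu-1}\|Z-1\|_0)=O_p(1+n^{\nu-1/2}).$$

Consequently

$$\|R\|_0=o_p(n^{1/2}/\log n).\tag{10}$$

It follows that $\bar Z_{\theta_T}\to_p1$. In view of Theorem 1, we may drop the normalizations $\bar Y$ and $\bar Z_{\theta_T}$. The functional $e_{\theta_T,j}$ annihilates constants and $\phi_{\theta_T}'\Delta$, so

$$e_{\theta_T,j}(\hat Z)-e_{\theta_0,j}(Y)=R_j-\Pi_{\theta_T,j}R-(\Pi_{\theta_T,j}y-\Pi_{\theta_0,j}y).\tag{11}$$

We must show that the partial sums of (11) are uniformly $o_p(n^{1/2})$. For the term $R_j$, this follows from (10).

*Step 3: the range $j\le\tau n$.* Write

$$\Pi_{\theta,j}x=\frac1nH_{\theta,j}\sum_{k>j}\gamma_{\theta,k}x_k,\qquad H_{\theta,j}=\gamma_{\theta,j}'A_\theta(j)^{-1}.$$

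By (9), $\|A_{\theta_T}(j)-A_{\theta_0}(j)\|\le Kn^{-1/2}$. Lemma 3(b) then gives $|H_{\theta_T,j}|\le KL_j$ and $|H_{\theta_T,j}-H_{\theta_0,j}|\le Kn^{-1/2}L_j$. From (2) and (9) we obtain

$$|\Pi_{\theta_T,j}R|\le K\frac{L_j\log n}n\|R\|_0,$$

$$|\Pi_{\theta_T,j}y-\Pi_{\theta_0,j}y|\le K\frac{L_j\log n}n\Big(n^{-1/2}\|y\|_0+n^{-1}\sum_k|y_k|\Big).$$

The last bracket is $O_p(1)$ by (4) and Lemma 1(b), and $\sum_jL_j\le Kn$. The sums of these two bounds over $j$ are therefore $o_p(n^{1/2})$ and $O_p(\log n)$. This proves the first assertion.

*Step 4: the range $\tau n<j\le N$.* Assume B2 and B3, and take $\tau>\tau_0$. By (2) and (10),

$$\sum_{j>\tau n}|\Pi_{\theta_T,j}R|\le Kv_T\|R\|_0\log n=o_p(n^{1/2}),\qquad \sum_{j>\tau n}|\Pi_{\theta_T,j}y|\le v_T\sum_{j>\tau n}\frac{\|y\|_j}{n-j}.$$

By (4), the last sum has mean at most $K(n-[\tau n])^{1/2}$. Finally, $\Pi_{\theta_0,j}y=y_j-f_j'y$. By (4), (6) and B2, the largest absolute partial sum of these terms over the present range has mean at most $Kn^{1/2}(1-\tau+o(1))^{1/2}$. Divide by $n^{1/2}$, let $T\to\infty$, and then let $\tau\to1$. □

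The proof of the main result is now complete. It remains to verify the claims of Section 3.

PROOF OF PROPOSITION 1. (a) Use the notation of Lemma 2, with $x=|\omega|/\lambda_j$. We have $e^{\ell_j}-1\le K|\ell_j|$ for $x\in[1/2,2]$, and $e^{\ell_j}\le Kx^{-2d}$ elsewhere. For any $\eta>0$ with $\eta\ge-2d-1$, this gives

$$m_j\le K\frac{\log2j}j+\frac Kj\int_0^{T/j}\frac{x^{-2d}}{(1+x)^2}\,dx\le\frac Kj\{\log2j+(T/j)^\eta\}.$$

Together with the lower bound for $m_j$ in Lemma 2, this shows that

$$\kappa=O(T^\eta).\tag{12}$$

If $d>-3/4$ we may take $\eta<1/2$, and B1 follows.

(b) Put $x_k=\pi-\lambda_k$. By A5, the Taylor coefficients of $\gamma_{\theta_0}(\pi-x)$ up to some degree $M$ span $\mathbb R^{p+1}$. This persists uniformly for $\theta$ near $\theta_0$.

*Indices with $r:=n-j>M$.* For $b\in\mathbb R^{p+1}$, let $g(t)=b'\gamma_\theta(\pi-x_jt)$ on $[0,1]$. This is a polynomial of degree at most $M$ and norm at least $|b|x_j^M/K$, plus a remainder of $C^1$-norm at most $K|b|x_j^{M+1}$.

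On polynomials of degree at most $M$, consider the quadratic form $r^{-1}\sum_{k>j}g(x_k/x_j)^2$. It depends only on $r$ and the parity of $T$. It is positive definite, and it tends to $\int_0^1g^2$ as $r\to\infty$. So it is uniformly positive definite. For all small $x_j$ the remainder can be absorbed, giving

$$\|g\|_{C^1}^2\le Kr^{-1}\sum_{k>j}g(x_k/x_j)^2 .$$

In particular $A_\theta(j)$ is nonsingular. Choose $b=n^{-1}A_\theta(j)^{-1}\gamma_{\theta,j}$. Then $g(x_k/x_j)=w_{\theta,jk}$ and $\sum_kw_{\theta,jk}^2=g(1)$. Hence $\|g\|_{C^1}\le K/r$, so both $\rho_{\theta,j}$ and $q_j$ are at most $K/(n-j)$.

*Indices with $p+1\le n-j\le M$.* In view of the preceding bound and Lemma 3(b), it suffices to show that $\sum_kw_{\theta,jk}^2$ is $O_p(1)$ at $\theta_T$ and $O(1)$ at $\theta_0$. This sum is at most $|\Gamma^{-1}\gamma_{\theta,j}|^2$, where $\Gamma$ is the square matrix with columns $\gamma_{\theta,N+1},\dots,\gamma_{\theta,n}$.

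Fix the parity of $T$, and put $\epsilon=T^{-1/2}$ and $\theta=\theta_0+\epsilon u$. Each $x_k/\epsilon^2$ depends only on $n-k$. For $\mathbf t=(t_0,\dots,t_p)$, analyticity and A5 give

$$D(\mathbf t):=\det[\gamma_{\theta_0+\epsilon u}(\pi-\epsilon^2t_i)]_{i=0}^p=\epsilon^m\{P(u,\mathbf t)+O(\epsilon)\},$$

locally uniformly in $(u,\mathbf t)$. Here $m$ is an integer and $P$ is a nonzero polynomial with $P(zu,z^2\mathbf t)=z^mP(u,\mathbf t)$.

By Cramer's rule, the coordinates of $\Gamma^{-1}\gamma_{\theta,j}$ are ratios $D(\mathbf t)/D(\mathbf t^0)$. The point $\mathbf t^0$ is fixed, with distinct nonnegative entries. By (8), $T^{1/2}\Delta$ has an absolutely continuous limit law. So it is enough to show that $P(\cdot,\mathbf t^0)\not\equiv0$.

Choose $(u,\mathbf s)$ with $P(u,\mathbf s)\ne0$. Express $\gamma_{\theta_0+\epsilon u}(\pi-\epsilon^2t)$ in the basis formed by its values at $t=s_0,\dots,s_p$. By Cramer's rule, the coefficients converge as $\epsilon\to0$ to polynomials $G_0(t),\dots,G_p(t)$. They satisfy

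$$G_k(s_i)=1_{\{i=k\}},\qquad\sum_kG_k=1,\qquad P(u,\mathbf t)=P(u,\mathbf s)\det[G_k(t_i)].$$

Their span thus has a basis with lowest-order terms $t^{m_0},\dots,t^{m_p}$, where $0=m_0<\dots<m_p$. As $z\to0$,

$$z^mP(u/z,\mathbf t^0)=P(u,z^2\mathbf t^0)=c\,z^{2\sum m_k}\{\det[(t_i^0)^{m_k}]+o(1)\},\qquad c\ne0 .$$

The last determinant is nonzero by Descartes' rule of signs, so $P(\cdot,\mathbf t^0)\not\equiv0$. The same argument, with $u$ fixed at $0$ throughout, gives the bound at $\theta_0$. □

PROOF OF PROPOSITION 2. In each example $\phi_0=g$, while $\phi_u-g=O(u^2)$ and $\dot\phi_u=O(|u|)$ uniformly in $\lambda$. This gives A3 and A6. Assumptions A1, A2 and A5 are immediate.

To check A4, note that $\|Z-1\|_0=O_p(T^{2/3})$. This follows from (4) if $b=0$, and from Lemma 2 and (12) with $d=-5/6$ if $b=5/3$. By (2), the objective function $J(\theta)=\bar Z_\theta$ satisfies

$$J(0)=1+O_p(T^{-1/3}),\qquad J'(0)=-n^{-1}\sum_jg_jZ_j=O_p(T^{-1/3}),$$

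$$J''(\theta)=\Sigma+O_p(T^{-1/3})+O(|\theta|)\bar Z .$$

For $\Theta$ small, $J''\ge\Sigma/2$ on $\Theta$ with probability tending to one. Hence $\theta_T=-J'(0)/\Sigma+O_p(T^{-2/3})$. The leading term on the right of A4, divided by $n^{1/2}$, has the same expansion. So A4 holds. Also $\bar Z_{\theta_T}\to_p1$.

When $b=0$ we have $\mathbb EZ_j=1$, so B1 holds. When $g=x^2$ near $\pi$, and $\lambda_j$ is near $\pi$, the formula for simple regression gives

$$w_{0,jk}=\frac1{n-j}+\frac{(g_j-\tilde g)(g_k-\tilde g)}{\sum_{i>j}(g_i-\tilde g)^2},$$

where $\tilde g$ is the mean of $g_i$ over $i>j$. The denominator is at least $(n-j)g_j^2/K$. These weights are therefore $O(1/(n-j))$, and they are monotone in $k$. This proves B2 in Examples 2 and 3. It also proves B3 in Example 3, where the regressors do not depend on $\theta$.

It remains to find a residual of larger order than $n^{1/2}$. Let $T$ be even. In Examples 1 and 2, the last residual is an error of linear extrapolation from $x=0$ and $x=\pi/n$ to $x=2\pi/n$:

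$$e_{\theta_T,N}(\hat Z)=\hat Z_{n-2}-\hat Z_n-\varrho(\hat Z_{n-1}-\hat Z_n).$$

In Example 1, $\varrho=e^{n/(2\pi)}$, and B2 fails because $q_N\ge\varrho^2$. In Example 2, $\varrho=4\exp\{3n^2\theta_T^2/(4\pi^2)\}$. In both cases $\varrho/n^{1/2}\to\infty$ in probability, using (8) in the second. These three values of $\hat Z$ differ by $o_p(1)$ from those of $Y$. The variable $Y_{n-1}-Y_n$ has a fixed continuous law, being the difference of independent exponential and $\chi_1^2$ variables. So the last jump of $\beta_{\theta_T,T}$ diverges.

In Example 3 we have $\hat Z_1=Z_1$. Since $|D_1(\omega)|^2\ge T^{-1}\sin^2(T\omega/2)$ and $h_1\le KT^{-5/3}$, it follows that $\mathbb EZ_1\ge T^{2/3}/K$. The variable $Z_1$ dominates the square of a centered normal variable of variance at least $\mathbb EZ_1/2$. Thus $Z_1/n^{1/2}\to\infty$ in probability. On the other hand, the regressors are bounded, so $|\Pi_{\theta_T,1}\hat Z|\le K\bar Z_{\theta_T}=O_p(1)$. So the first jump diverges. □
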